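\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bh}{\mathbf h}
\newcommand{\bl}{\mathbf l}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
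\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\sol}{\mathbf 1_{\mathrm{sol}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\title[The frequency of integral Hasse failures]
{The frequency of integral Hasse failures\\ on generalised Markoff surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix nonzero integers $a,b,c,d$. We count the surfaces
$ax^2+by^2+cz^2-dxyz=l_1x+l_2y+l_3z+m$, with $|l_i|\le H$ and $|m|\le H^2$, that fail the integral Hasse principle. If $a,b,c$ divide $d$ and the family has $s\ge1$ anisotropic primes, their number has exact order $H^5(\log\log H)^{s-1}(\log H)^{-4}$. The Brauer--Manin obstruction explains almost none of them. We also show that the analogue of the Ghosh--Sarnak conjecture is false for Mordell's equation $x^2+y^2+z^2+2xyz=n$.
\end{abstract}

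\maketitle

\section{Introduction}

Mordell \cite{Mor53} studied the equation
\begin{equation}\label{eq:mordell}
x^2+y^2+z^2+2xyz=n
\end{equation}
by Markoff's descent. Equations of this kind may be soluble in $\RR$ and in every $\ZZ_p$ without being soluble in $\ZZ$. We ask how often this happens.

Let $a,b,c,d$ be nonzero integers and put
\[
F=ax^2+by^2+cz^2-dxyz.
\]
For $\lambda=(l_1,l_2,l_3,m)$, consider the affine scheme
\begin{equation}\label{eq:family}
\cU_\lambda:\quad F(x,y,z)=l_1x+l_2y+l_3z+m,
\end{equation}
with generic fibre $U_\lambda$. The complement of a split triangle in a smooth cubic surface over $\QQ$ always has an equation of this shape. The generalised Markoff surfaces of \cite{TW26} are those with $d=1$ and $l_1=l_2=l_3=0$. For $a=b=c=d=1$ one obtains the relative character varieties of the four-holed sphere, where the $l_i$ have degree two and $m$ has degree four in the boundary traces. Accordingly we set
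\[
\cB(H)=\{\lambda\in\ZZ^4:\ |l_1|,|l_2|,|l_3|\le H,\ |m|\le H^2\}.
\]
Let $\cE(H)$ be the set of \emph{Hasse failures} in $\cB(H)$: those $\lambda$ for which $\cU_\lambda$ has points over $\RR$ and over every $\ZZ_p$, but not over $\ZZ$.

For the surfaces $x^2+y^2+z^2-xyz=m$ with $|m|\le K$, Ghosh and Sarnak \cite{GS22} showed that there are $o(K)$ Hasse failures. They conjectured that the number grows like $K^\theta$ for some $\frac12<\theta<1$ \cite[Conjecture~10.2]{GS22}. Mishra \cite{Mis24} obtained the upper bound $K(\log K)^{-2+\eps}$. Loughran and Mitankin \cite{LM21} showed that the number of failures with a Brauer--Manin obstruction has order $(K/\log K)^{1/2}$, and Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20} gave a lower bound of the same order for those without one. Brauer groups and explicit failures for other members of \eqref{eq:family} were found by S.~Chen \cite{Che21}, Dao \cite{Dao24}, and Tian and Wei \cite{TW26}. Thus the upper and lower bounds in these works differ by a factor $K^{1/2-o(1)}$. We know of no family of Markoff-type surfaces with infinitely many Hasse failures for which their order of magnitude has been determined. We determine it for a large class of the families \eqref{eq:family}.

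Call a prime $p$ \emph{anisotropic} for $F$ if $\cU_\lambda(\ZZ_p)$ consists of exactly one point for some $\lambda\in\ZZ_p^4$. Such a prime divides $d$, by Lemma~\ref{lem:anisotropic}. Let $S$ be the set of anisotropic primes and put $s=\#S$. Our main result combines Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\begin{thm}\label{thm:main}
Let $a,b,c,d$ be nonzero integers such that each of $a,b,c$ divides $d$, and suppose that $s\ge1$. Then, as $H\to\infty$,
\[
\#\cE(H)\asymp\frac{H^5(\log\log H)^{s-1}}{(\log H)^4}.
\]
\end{thm}

The number $s$ is computed in Proposition~\ref{prop:values}. For $x^2+y^2+z^2-dxyz$ with $d$ even, and in particular for Mordell's polynomial, one has $s=1$. If $8(abc)^2$ divides $d$, then $s$ is the number of primes at which the quaternion algebra $(-ab,-ac)$ ramifies.

The upper bound needs no divisibility hypothesis. In particular, it applies when the Vieta involutions are not defined over $\ZZ$.

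\begin{thm}\label{thm:main-upper}
Let $a,b,c,d$ be any nonzero integers. Then
\[
\#\cE(H)\ll
\begin{cases}
H^5(\log\log H)^{s-1}(\log H)^{-4},&s\ge1,\\
H^5(\log H)^{-6},&s=0.
\end{cases}
\]
The second case holds whenever $d$ is odd and prime to $abc$.
\end{thm}

The Brauer--Manin obstruction accounts for a proportion $O(H^{-1/2+\eps})$ of the failures in Theorem~\ref{thm:main}, by the next result.

\begin{thm}\label{thm:main-brauer}
Let $a,b,c,d$ be any nonzero integers. For all but $O(H^{9/2}\log H)$ elements $\lambda\in\cB(H)$, the surface $U_\lambda$ is smooth and $\Br(\QQ)\to\Br(U_\lambda)$ is surjective.
\end{thm}

Our upper bounds use the average over $l_1,l_2,l_3$, and they do not decide the Ghosh--Sarnak conjecture itself. The construction of failures needs no such average. It shows that the conjecture does not extend to \eqref{eq:mordell}, which is another integral model of the surface $x^2+y^2+z^2-xyz=4n$.

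\begin{thm}\label{thm:main-mordell}
Equation \eqref{eq:mordell} fails the integral Hasse principle for $\gg K(\log K)^{-4}$ integers $n$ with $|n|\le K$, as $K\to\infty$.
\end{thm}

The exponent $4$ arises as follows. A typical surface should have about $(\log H)^2$ reduced integral points. At an anisotropic prime, a proportion of about $p^{-2j}$ of the surfaces have local density about $p^{-j}$. Most of these have no integral point once $p^j$ exceeds $(\log H)^2$. The use of small local densities to produce unrepresented integers is classical for quadratic forms; see \cite{Dia19} for cubic forms.

The harder task is to show that the other failures are no more numerous. As in \cite{GS22,Mis24}, we count points on conics with one small coordinate and compare the count with a truncated singular series. A variance estimate of the kind used there can save at most $(\log H)^2$. We estimate a sixth moment instead, taking two conics from each of the three pencils. After completing squares, the six conics are governed by linearly independent quadratic forms in $l_1,l_2,l_3$. We separate them by an inverse theorem with polynomial bounds, proved by the degree-lowering method of Peluse and Prendiville \cite{Pel19,Pel20,PP24}.

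Section~\ref{sec:geometry} contains the geometry and reduction theory, and Section~\ref{sec:brauer} treats the Brauer group. Local densities are studied in Section~\ref{sec:local}, and the inverse theorem is proved in Section~\ref{sec:inverse}. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds. Section~\ref{sec:examples} contains examples and the proof of Theorem~\ref{thm:main-mordell}.

\subsection*{Notation and conventions}

We write $(a_1,a_2,a_3)=(a,b,c)$, $\bx=(x_1,x_2,x_3)$, $\bl=(l_1,l_2,l_3)$ and
\[
G_\lambda(\bx)=F(\bx)-\bl\cdot\bx-m.
\]
Since $G_\lambda(\tau,\tau,\tau)$ is cubic in $\tau$, real points always exist. We may assume that $H$ is a large integer, and we put $L=\log H$. Implied constants may depend on $F$ and on an arbitrarily small $\eps>0$, whose value may change from line to line. Vectors carry the maximum norm, real or $p$-adic. We put $e(\alpha)=e^{2\pi i\alpha}$ and write $\|\alpha\|$ for the distance from $\alpha$ to $\ZZ$. The symbol $\EE$ denotes an average over a finite set.

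\section{Geometry and reduction}\label{sec:geometry}

\subsection{Anisotropic primes}

Taylor expansion at a point $\xi$ gives
\begin{equation}\label{eq:taylor}
G_\lambda(\xi+\bh)=G_\lambda(\xi)+\nabla G_\lambda(\xi)\cdot\bh+\Theta_\xi(\bh)-dh_1h_2h_3,
\end{equation}
where
\[
\Theta_\xi(\bh)=ah_1^2+bh_2^2+ch_3^2-d(\xi_1h_2h_3+\xi_2h_1h_3+\xi_3h_1h_2).
\]
A point of $\cU_\lambda(\ZZ_p)$ is \emph{singular} if $\nabla G_\lambda$ vanishes there. An isolated point is singular, by the implicit function theorem.

\begin{lem}\label{lem:anisotropic}
Let $\lambda\in\ZZ_p^4$ and $\xi\in\cU_\lambda(\ZZ_p)$. Suppose that every point of $\cU_\lambda(\ZZ_p)$ is singular. Then $p\mid d$, the form $\Theta_\xi$ is anisotropic over $\QQ_p$, and $\cU_\lambda(\ZZ_p)=\{\xi\}$.
\end{lem}

\begin{proof}
For $\bh\in\ZZ_p^3$ we have
\begin{equation}\label{eq:line}
G_\lambda(\xi+\tau\bh)=\tau^2\bigl(\Theta_\xi(\bh)-\tau dh_1h_2h_3\bigr).
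\end{equation}
This polynomial has no simple root in $\ZZ_p$. Hence no $\bh$ satisfies
\begin{equation}\label{eq:forbidden}
0<|\Theta_\xi(\bh)|_p\le|dh_1h_2h_3|_p.
\end{equation}
Taking $\bh$ with unit coordinates and $\Theta_\xi(\bh)\ne0$, we find that $p\mid d$.

Suppose that $\Theta_\xi(\bu)=0$ with $\bu\in\ZZ_p^3\setminus\{0\}$. If $u_1u_2u_3\ne0$, some $\bh$ near $\bu$ satisfies \eqref{eq:forbidden}. Otherwise exactly one coordinate vanishes, since $abc\ne0$; say $u_1=0$. The line $\xi+\tau\bu$ then lies on the surface. Along it, $\partial G_\lambda/\partial x_1$ has leading term $-du_2u_3\tau^2$, so the line contains a nonsingular $\ZZ_p$-point. Both cases are impossible, and $\Theta_\xi$ is anisotropic.

If $\xi+\bh\in\cU_\lambda(\ZZ_p)$, then \eqref{eq:line} has double roots at $0$ and $1$, so it vanishes identically. Thus $\Theta_\xi(\bh)=0$ and $\bh=0$.
\end{proof}

\subsection{The conic pencils}

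We give the notation for the pencil $x_1=t$. The other two are obtained by permuting the indices, and we add a subscript $i\in\{1,2,3\}$ when several pencils occur. Put $\by=(x_2,x_3)$, $\bl'=(l_2,l_3)$ and
\[
Q_t(\by)=bx_2^2+cx_3^2-dtx_2x_3,\qquad
M_t=\begin{pmatrix}2b&-dt\\-dt&2c\end{pmatrix},\qquad
\Delta_t=d^2t^2-4bc.
\]
If $\Delta_t\ne0$, completing the square gives
\begin{equation}\label{eq:conic}
G_\lambda(t,\by)=Q_t(\by-\bc_t)-\nu_t,
\end{equation}
where
\[
\bc_t=M_t^{-1}\bl',\qquad
\nu_t=m+l_1t-at^2+\varphi_t(\bl),\qquad
\varphi_t(\bl)=-\frac{cl_2^2+dtl_2l_3+bl_3^2}{\Delta_t}.
\]
The expression $n_t=\Delta_t\nu_t$ is an integral polynomial, of degree four in $t$ with leading coefficient $-ad^2$. Writing $(G_2,G_3)=M_t\by-\bl'$ for the gradient in $\by$, we obtain the polynomial identity
\begin{equation}\label{eq:identity}
-n_t=\Delta_tG_\lambda(t,\by)+cG_2^2+dtG_2G_3+bG_3^2.
\end{equation}
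Call a prime $p$ \emph{good} if $p\ge17$ and $p\nmid abcd$.

\begin{lem}\label{lem:good}
If $p\nmid2\Delta_tn_t$, the conic $G_\lambda(t,\by)=0$ modulo $p$ is smooth and has $p\pm1$ points. If $p$ is good, every $\cU_\lambda$ has at least $p^2/2$ smooth points modulo $p$, and hence a $\ZZ_p$-point.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:conic}. For good $p$ it applies to all but at most six residues $t$, and $(p-6)(p-1)\ge p^2/2$.
\end{proof}

\begin{lem}\label{lem:forms}
Choose at most two fibres $(i,t)$ from each pencil, all with $\Delta_{i,t}\ne0$. The corresponding forms $\varphi_{i,t}$ are linearly independent. Each of them, and each difference of two of them, has rank at least two.
\end{lem}

\begin{proof}
For $t\ne t'$, the forms $\varphi_{1,t},\varphi_{1,t'}$ span the same plane as $cl_2^2+bl_3^2$ and $l_2l_3$. The three such planes are independent, since
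\[
cl_2^2+bl_3^2,\qquad cl_1^2+al_3^2,\qquad bl_1^2+al_2^2
\]
have coefficient determinant $2abc$. In the variables $\bl'$, the forms $\varphi_{1,t}$ and $\varphi_{1,t}-\varphi_{1,t'}$ have the invertible Hessians $M_t^{-1}$ and $M_t^{-1}(M_{t'}-M_t)M_{t'}^{-1}$. Finally, $\varphi_{1,t}-\varphi_{2,t'}$ restricts on $l_3=0$ to $cl_1^2/\Delta_{2,t'}-cl_2^2/\Delta_{1,t}$, which has rank two.
\end{proof}

\subsection{Reduction}

The following is a crude form of the descent used in \cite{Mor53,GS22}.

\begin{lem}\label{lem:reduction}
There is a constant $C_0$, depending only on $F$, with the following property. Let $\lambda\in\cB(H)$, and suppose that $a_i\mid d$ and $a_i\mid l_i$ for all $i$. If $\cU_\lambda(\ZZ)\ne\varnothing$, it contains a point with
\[
\min_i|x_i|\le C_0\qquad\text{or}\qquad 0<|x_1x_2x_3|\le C_0H^2.
\]
\end{lem}

\begin{proof}
Choose a point minimising $\sum|x_i|$, and renumber so that $|x_1|\le|x_2|\le|x_3|$. The second root $x_3'=(dx_1x_2+l_3)/a_3-x_3$ of the equation in $x_3$ is an integer. Therefore
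\[
x_3^2\le|x_3x_3'|\le|a_1x_1^2+a_2x_2^2-l_1x_1-l_2x_2-m|\ll x_2^2+H^2.
\]
The equation now gives $|x_1x_2x_3|\ll x_2^2+H^2$. This is $O(H^2)$ if $|x_2|\le H$, and it forces $x_1\ll1$ otherwise.
\end{proof}

\section{The Brauer group of a general member}\label{sec:brauer}

We prove Theorem~\ref{thm:main-brauer} by specialisation, in the manner of \cite{Har94}. The projective closure $X_\lambda$ of $U_\lambda$ meets the plane at infinity in the triangle $xyz=0$. For every $\lambda$ it is smooth along this triangle, since the derivative in the homogenising variable takes the values $a,b,c$ at the vertices. Thus the boundary is a relative normal crossings divisor. Over the open set $V\subset\mathbf A^4_\QQ$ on which $U_\lambda$ is smooth, the groups $H^2(\overline U_\lambda,\mu_n)$ therefore form a local system.

For $\lambda\in V(\QQ)$, the group $\Pic(\overline U_\lambda)$ is free and $\Br(\overline U_\lambda)\simeq\QQ/\ZZ(-1)$ \cite[Propositions~2.1 and~2.2]{CTWX20}. Let $\Lambda\subset\Pic(\overline X_\lambda)$ be the orthogonal complement of the boundary lines. This lattice is constant in the family, so \cite[\S4.1]{TW26} gives
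\[
\Lambda=\sum_{i=1}^4\ZZ\eps_i+\ZZ\cdot\tfrac12(\eps_1+\dots+\eps_4),\qquad
\eps_i\cdot\eps_j=-2\delta_{ij}.
\]
It is the negative definite lattice $D_4$, whose isometry group has order $2^73^2$.

\begin{lem}\label{lem:monodromy}
Let $U$ be a smooth complex fibre. Then $H_1(U,\ZZ)=0$, and for every prime $\ell$ the group $\pi_1(V(\CC))$ fixes no nonzero element of $H^2(U,\ZZ/\ell)$.
\end{lem}

\begin{proof}
For general $\bl\in\CC^3$, the polynomial $F-\bl\cdot\bx$ has only nondegenerate critical points $\xi$. Its critical values are then generically distinct, because their gradients in $\bl$ are the distinct vectors $-\xi$. By the description of the boundary, this polynomial is a locally trivial fibration at infinity. Hence $\CC^3$ is obtained, up to homotopy, from a regular fibre $U$ by attaching a $3$-cell along each vanishing cycle; see \cite[\S\S5--6]{Lam81}. It follows that $H_1(U,\ZZ)=0$ and that the vanishing cycles generate $H_2(U,\ZZ)$.

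A vanishing cycle $\delta$ has $\delta^2=-2$ and monodromy $\gamma\mapsto\gamma+(\gamma\cdot\delta)\delta$. The image of $H_2(U,\ZZ)$ in the homology of the projective closure is $\Lambda$, by the exact sequence of the pair. The vectors of square $-2$ in $\Lambda$ are the $\pm\eps_i$ and the $\frac12\sum\pm\eps_i$, and a vector of one kind has product $\pm1$ with a vector of the other. Thus $\gamma\cdot\delta=1$ for some $\gamma$. An invariant homomorphism $H_2(U,\ZZ)\to\ZZ/\ell$ therefore kills every $\delta$, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-brauer}]
By Hilbert's irreducibility theorem, for $\lambda\in V(\QQ)$ outside a thin set, the absolute Galois group of $\QQ$ and $\pi_1(V)$ have the same image in $\operatorname{Aut}H^2(\overline U_\lambda,\mu_6)$. Fix such a $\lambda$. By Lemma~\ref{lem:monodromy}, the middle term of
\[
0\longrightarrow\Pic(\overline U_\lambda)/\ell\longrightarrow
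H^2(\overline U_\lambda,\mu_\ell)\longrightarrow\ZZ/\ell(-1)\longrightarrow0
\]
has no nonzero Galois invariants for $\ell=2,3$. In particular, the lattice $\Pic(\overline U_\lambda)$ has none. The Galois action on $\Pic(\overline U_\lambda)\otimes\QQ=\Lambda\otimes\QQ$ factors through a group of order dividing $2^73^2$. Hence neither outer term has nonzero invariants when $\ell\ge5$.

Since $H^1(\overline U_\lambda,\mu_n)=0$ for all $n$, induction shows that $H^2(\overline U_\lambda,\mu_n)$ has no nonzero invariants. The Hochschild--Serre spectral sequence then shows that $H^2(\QQ,\mu_n)\to H^2(U_\lambda,\mu_n)$ is surjective. Thus every Brauer class is constant.

By the large sieve, a thin set has $O(H^{7/2}\log H)$ integral points in a four-dimensional cube of side $2H$, uniformly in the position of the cube \cite[Theorem~3.4.4 and its proof]{Ser08}. The box $\cB(H)$ is covered by $O(H)$ such cubes.
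\end{proof}

\section{Local densities}\label{sec:local}

In this section $\lambda$ ranges over $\widehat\ZZ^4$, and $\int$ denotes its Haar probability integral. For $u$ prime to $q$, put
\[
\Gamma_t(u/q)=\frac1{q^2}\sum_{\by\bmod q}e\Bigl(\frac{uG_\lambda(t,\by)}q\Bigr),\quad
A_t(q)=\sum_{u\in(\ZZ/q)^\times}\Gamma_t(u/q),\quad
A(q)=\frac1q\sum_{t\bmod q}A_t(q).
\]
The functions $A_t(q)$ and $A(q)$ are real and multiplicative in $q$. The second does not depend on the pencil, and
\[
\sigma(n):=\sum_{q\mid n}A(q)=n^{-2}\,\#\cU_\lambda(\ZZ/n).
\]
The functions
\[
\chi_{q,u,\bx}(\lambda)=e\bigl(-u(\bl\cdot\bx+m)/q\bigr),\qquad
u\in(\ZZ/q)^\times,\quad\bx\in(\ZZ/q)^3,
\]
are distinct characters of exact order $q$. Expanding in them gives
\begin{equation}\label{eq:parseval}
\int A(q)^2\le q^{-2},\qquad
\int\Bigl(\sum_{q\le R}A_t(q)\Bigr)^2\le\sum_{q\le R}\frac1q.
\end{equation}

\subsection{The singular series}

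\begin{lem}\label{lem:gauss}
Let $\kappa$ be the order of the kernel of $M_t$ on $(\ZZ/q)^2$.
\begin{enumerate}
\item One has $A_t(q)^2\le\kappa\ll\gcd(\Delta_t,q)$. If $A_t(q)\ne0$, then $\kappa$ divides both $\Delta_t$ and $8b(bl_3^2-cl_2^2)$.
\item If $p\nmid2\Delta_tn_t$, then $|A_t(p)|=1/p$. If $j\ge2$ and $p^{\lfloor j/2\rfloor}\nmid n_t$, then $A_t(p^j)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The elementary divisors of $M_t$ have product $|\Delta_t|$, and the first divides $2b$. Thus $\kappa\mid\Delta_t$ and $\kappa\ll\gcd(\Delta_t,q)$. Squaring gives
\[
|\Gamma_t(u/q)|^2=q^{-2}\sum_{M_t\bh\equiv0}e\bigl(u(Q_t(\bh)-\bl'\cdot\bh)/q\bigr),
\]
so $A_t(q)^2\le\kappa$. The summand is a character of the kernel, on which $2Q_t(\bh)\equiv0$. If the sum is nonzero, the kernel is therefore killed by the matrix with rows $(2b,-dt)$ and $(2l_2,2l_3)$. Hence $\kappa$ divides its determinant $4bl_3+2dtl_2$, and also
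\[
(4bl_3+2dtl_2)(2bl_3-dtl_2)+2l_2^2\Delta_t=8b(bl_3^2-cl_2^2).
\]

The first assertion of (2) follows from Lemma~\ref{lem:good}. For the second, put $h=\lfloor j/2\rfloor$. Translating $\by$ by multiples of $p^{j-h}$ shows that only those $\by$ with $G_2\equiv G_3\equiv0\pmod{p^h}$ contribute. For each of these, the sum over $u$ vanishes unless $p^{j-1}\mid G_\lambda(t,\by)$. In that case $p^h\mid n_t$, by \eqref{eq:identity}.
\end{proof}

\begin{prop}\label{prop:moments}
For every even integer $r\ge2$ and every finite nonempty set $\mathcal Q$ of positive integers,
\[
\int\Bigl(\sum_{q\in\mathcal Q}A(q)\Bigr)^{r}\ll_r(\min\mathcal Q)^{-r/30}.
\]
\end{prop}

\begin{proof}
The fixed separable polynomial $\Delta_t$ has $O(1)$ roots modulo any prime power. The mean of $\gcd(\Delta_t,p^j)$ over $t$ is therefore $O(j)$. Factoring $n_t$ over $\overline\QQ_p$ shows that $p^h\mid n_t$ for a proportion $O(p^{-h/4})$ of all $t$, uniformly in $\lambda$. Lemma~\ref{lem:gauss} and the Cauchy--Schwarz inequality give $A(p)\ll p^{-1/8}$, and $A(p^j)\ll j^{1/2}p^{-\lfloor j/2\rfloor/8}$ for $j\ge2$. In all cases $A(p^j)\ll p^{-j/30}$.

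Let $j=\max(j_1,\dots,j_r)\ge1$. The integral of $A(p^{j_1})\cdots A(p^{j_r})$ vanishes unless the maximum is attained at least twice. In that case we apply \eqref{eq:parseval} to two such factors and the pointwise bound to the rest, obtaining
\[
p^{(j_1+\dots+j_r)/30}\Bigl|\int A(p^{j_1})\cdots A(p^{j_r})\Bigr|\ll_rp^{-29j/15}.
\]
The sum over all nonzero $(j_1,\dots,j_r)$ is $O_r(p^{-3/2})$. By multiplicativity,
\[
\sum_{q_1,\dots,q_r\ge1}(q_1\cdots q_r)^{1/30}\Bigl|\int A(q_1)\cdots A(q_r)\Bigr|\ll_r1,
\]
which implies the assertion.
\end{proof}

\subsection{Small densities}

Let $k$ be a large integer and put $W=\prod_{p\le k}p^k$. A residue class modulo $p^k$ is \emph{soluble} if it contains some $\lambda\in\ZZ_p^4$ with $\cU_\lambda(\ZZ_p)\ne\varnothing$. Let $\sol$ be the indicator of the classes modulo $W$ that are soluble for every $p\le k$.

\begin{prop}\label{prop:tail}
For $2\le\mu\le2^{k/3}$, one has
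\[
\int\sol\min\bigl(1,(\mu\sigma(W))^{-3}\bigr)\ll
\begin{cases}\mu^{-2}(\log\mu)^{s-1},&s\ge1,\\ \mu^{-3},&s=0.\end{cases}
\]
\end{prop}

\begin{proof}
Suppose that $\xi\in\cU_\lambda(\ZZ_p)$ and $|\nabla G_\lambda(\xi)|_p=p^{-j}$, where $2j+1\le k$. The polynomial $p^{-2j-1}G_\lambda(\xi+p^{j+1}\bh)$ reduces modulo $p$ to a nonzero linear form. By Hensel's lemma,
\begin{equation}\label{eq:hensel}
\sigma(p^k)\ge p^k\cdot p^{-3j-3}\cdot p^{-(k-2j-1)}=p^{-j-2}.
\end{equation}

First let $p\notin S$. The set of $\lambda$ having a point with $|\nabla G_\lambda|_p\ge p^{-j}$ is open. By Lemma~\ref{lem:anisotropic}, as $j$ varies these sets cover the compact set of $\lambda$ having a $\ZZ_p$-point. Thus \eqref{eq:hensel} gives $\sigma(p^k)\gg_p1$ on soluble classes, for large $k$. We use this for the finitely many primes that are not good. If $p$ is good, then $\sigma(p^k)\ge1/2$ by Lemma~\ref{lem:good}. Moreover $\sigma(p^k)$ has mean $1$ and variance $O(p^{-2})$, by \eqref{eq:parseval}. Taylor's formula for $x^{-3}$ gives $\int\sigma(p^k)^{-3}=1+O(p^{-2})$. Consequently
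\begin{equation}\label{eq:regular}
\prod_{p\le k,\ p\notin S}\ \int_{\mathrm{soluble}}\sigma(p^k)^{-3}\ll1.
\end{equation}

Now let $p\in S$. On a soluble class, let $J_p$ be the least $j\ge0$ with $\sigma(p^k)\ge p^{-j-2}$. If $J_p\ge j$ and $j\le k/2$, then \eqref{eq:hensel} shows that the congruences
\[
\nabla G_\lambda(\bx)\equiv0\pmod{p^j},\qquad G_\lambda(\bx)\equiv0\pmod{p^{2j}}
\]
have a solution. By \eqref{eq:taylor}, this system depends only on $\bx$ modulo $p^j$. For each of the $p^{3j}$ choices of $\bx$, it defines a set of $\lambda$ of measure $p^{-5j}$. Hence the soluble classes with $J_p\ge j$ have measure at most $p^{-2j}$.

The classes with some $J_p>k/2$ contribute $O(2^{-k})$. Sort the others according to $n=\prod_{p\in S}p^{J_p}$. Distinct primes are independent, so \eqref{eq:regular} bounds their contribution by a constant times
\[
\sum_nn^{-2}\min\bigl(1,(n/\mu)^3\bigr),
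\]
where $n$ runs over the positive integers with all prime factors in $S$. If $s=0$, only $n=1$ occurs. If $s\ge1$, there are $O((\log2x)^{s-1})$ such integers in $[x,2x]$, and the result follows by dyadic summation.
\end{proof}

\section{An inverse theorem for quadratic progressions}\label{sec:inverse}

The notation of this section is independent of the surfaces. Let $N,P$ be positive integers, and put
\[
\mathsf G=\ZZ/N,\qquad\mathsf P=\ZZ^3\cap[-P,P]^3,\qquad\mathsf H=\ZZ^3\cap[-2P,2P]^3.
\]
Let $\psi_0,\dots,\psi_r\in\ZZ[n_1,n_2,n_3]$ have degree at most two and quadratic parts $\varphi_0,\dots,\varphi_r$. For functions $f_j:\mathsf G\to\CC$ bounded by $1$, put
\[
\cM(f_0,\dots,f_r)=\EE_{x\in\mathsf G}\,\EE_{\bn\in\mathsf P}\prod_{j=0}^rf_j(x+\psi_j(\bn)).
\]

\begin{thm}\label{thm:inverse}
For each $r\ge1$ there is a constant $C$ with the following property. Let $0<\delta\le1/2$, $P\ge\delta^{-C}$ and $P^2\le N\le P^2/\delta$. Suppose that
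\begin{enumerate}
\item the coefficients of the $\psi_j$ are at most $1/\delta$ in absolute value;
\item the forms $\varphi_1-\varphi_0,\dots,\varphi_r-\varphi_0$ are linearly independent;
\item $\varphi_i-\varphi_j$ has rank at least two whenever $i\ne j$.
\end{enumerate}
If $|\cM(f_0,\dots,f_r)|\ge\delta$, then for each $j$ there are $\alpha\in\frac1N\ZZ$ and an integer $1\le q\le\delta^{-C}$ such that
\[
\|q\alpha\|\le\delta^{-C}/N,\qquad|\EE_{x\in\mathsf G}f_j(x)e(\alpha x)|\ge\delta^C.
\]
\end{thm}

Peluse proved results of this type for linearly independent polynomials over finite fields \cite{Pel19}, and for polynomials of distinct degrees in one integer variable \cite{Pel20}. We follow her scheme: Bergelson's induction \cite{Ber87}, and then degree lowering with the dual--difference interchange of \cite{PP24}. Hypothesis (3) allows us to omit the concatenation step.

Throughout the proof, a quantity is \emph{large} if its absolute value is at least $\delta^{O(1)}$. A frequency $\alpha\in\frac1N\ZZ/\ZZ$ is \emph{major} if $\|q\alpha\|\le\delta^{-O(1)}/N$ for some $1\le q\le\delta^{-O(1)}$. There are $\delta^{-O(1)}$ major frequencies. The exponents in each conclusion depend only on $r$ and on the exponents in the hypothesis. The number of steps is bounded in terms of $r$, and $C$ is chosen last.

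Put $\partial_hf(x)=f(x+h)\overline{f(x)}$ and $\partial_\bh=\partial_{h_1}\cdots\partial_{h_k}$. The Gowers norms are defined by $\|f\|_{U^k}^{2^k}=\EE_{x\in\mathsf G,\,\bh\in\mathsf G^k}\partial_\bh f(x)$, and they increase with $k$.

\subsection{Control by a Gowers norm}

A vector $\bv\in\ZZ^3$ is \emph{$D$-spread} if $\bv\cdot\bh$ lies in any given class modulo $N$ for at most a proportion $D/N$ of all $\bh\in\mathsf H$.

\begin{lem}\label{lem:spread}
Let $K\ge1/\delta$ and $1/P\le\kappa\le1$. Let $M$ be an integral $3\times3$ matrix of rank at least two with entries bounded by $K$, and let $\bv\in\ZZ^3$ satisfy $|\bv|\le KP$. Then $\bv+M\bh$ is $O(K^2/\kappa)$-spread for all but a proportion $O(K\kappa)$ of $\bh\in\mathsf H$.
\end{lem}

\begin{proof}
Put $\bu=\bv+M\bh$, so that $|\bu|\le7KP$. We may assume that the first two rows of $M$ are independent. Each value of $(u_1,u_2)$ then arises from $O(P)$ vectors $\bh$. Discard the values that are integer multiples of some $\be\in\ZZ^2$ with $0<|\be|\le\kappa P$. Their number is $\ll\sum_\be KP/|\be|\ll K\kappa P^2$.

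For any remaining $\bu$ and any integer $n$, the equation $\bu\cdot\bh'=n$ has $O(1/\kappa)$ solutions $\bh'\in\mathsf H$ for each value of $h_3'$. Only $O(K)$ values of $n$ in a class modulo $N$ occur. Each class therefore has probability $\ll K/(\kappa P^2)\le K^2/(\kappa N)$.
\end{proof}

\begin{lem}\label{lem:pet}
There is $k_0\ge2$, depending only on $r$, such that if $\cM(f_0,\dots,f_r)$ is large, then every $\|f_j\|_{U^{k_0}}$ is large.
\end{lem}

\begin{proof}
The hypotheses are symmetric in the indices, so we treat $f_0$. Consider more general systems of $O(1)$ pairs $(f_j,\psi_j)$, with $|f_j|\le1$, containing the original pair $(f_0,\psi_0)$. Given a box $\mathsf B\subset\mathsf P$, the value of a system is
\[
\cM=\frac1{\#\mathsf P}\sum_{\bn\in\mathsf B}\EE_x\prod_jf_j(x+\psi_j(\bn)).
\]
We require that each quadratic part be one of the original forms and that the linear coefficients be bounded by $\delta^{-O(1)}P$. If $j\ne0$ and $\psi_j$ has quadratic part $\varphi_0$, we also require the gradient $\bv_j$ of $\psi_j-\psi_0$ to be $\delta^{-O(1)}$-spread. The original system meets these requirements.

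Choose an index $*\ne0$. Substitute $x-\psi_*(\bn)$ for $x$, remove $f_*$ by the Cauchy--Schwarz inequality, and substitute back. This gives
\begin{equation}\label{eq:vdc}
|\cM|^2\le8\,\EE_{\bh\in\mathsf H}|\cM_\bh|.
\end{equation}
Here $\cM_\bh$ is taken over $\mathsf B\cap(\mathsf B-\bh)$, and each $j\ne*$ contributes the two pairs $(f_j,\psi_j)$ and $(\overline{f_j},\psi_j')$, where
\[
\psi_j'(\bn)=\psi_j(\bn+\bh)-\psi_*(\bn+\bh)+\psi_*(\bn).
\]
If $M_j$ is the Hessian of $\psi_j$, then $\psi_j'-\psi_j$ is affine with gradient $(M_j-M_*)\bh$. When $M_j=M_*$ this difference is constant, and we merge the two pairs into one.

Suppose that $\cM$ is large and $M_*\ne M_0$. The new gradients that must be spread are the vectors $\bv_j+(M_0-M_*)\bh$, with $\bv_0=0$. By \eqref{eq:vdc}, $\cM_\bh$ is large for a large proportion of $\bh$. Lemma~\ref{lem:spread}, with $\kappa$ a sufficiently high power of $\delta$, allows us to choose one such $\bh$ for which all requirements hold. This step lowers by one the number of pairs with Hessian $M_*$, doubles the other pairs, and introduces no new Hessian. We may therefore eliminate the Hessians different from $M_0$ one after another, in a number of steps depending only on $r$.

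We reach a system of large value with indices $0,1,\dots,k$, all with Hessian $M_0$. Apply \eqref{eq:vdc} with $*=1,\dots,k$, now retaining the averages over $\bh$. It follows that
\[
\EE_{\bh_1,\dots,\bh_k\in\mathsf H}\bigl|\EE_x\,\partial_{-\bv_1\cdot\bh_1}\cdots\partial_{-\bv_k\cdot\bh_k}f_0(x)\bigr|
\]
is large. Since the $\bv_j$ are spread, this is at most
\[
\delta^{-O(1)}\,\EE_{\bh\in\mathsf G^k}|\EE_x\partial_\bh f_0(x)|\le\delta^{-O(1)}\|f_0\|_{U^{k+1}}^{2^k}.\qedhere
\]
\end{proof}

\subsection{Degree lowering}

\begin{lem}\label{lem:weyl}
If $f_j(x)=e(\alpha_jx)$ for all $j$ and $\cM(f_0,\dots,f_r)$ is large, then every $\alpha_j$ is major.
\end{lem}

\begin{proof}
The average over $x$ forces $\sum\alpha_j\equiv0\pmod1$. Thus $\EE_\bn e(\psi(\bn))$ is large, where $\psi=\sum_{j\ge1}\alpha_j(\psi_j-\psi_0)$. Let $M$ be the Hessian of $\psi$. Differencing once and summing geometric series shows that, for a large proportion of $\bh\in\mathsf H$, every coordinate of $M\bh$ is within $\delta^{-O(1)}/P$ of an integer.

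We use Vinogradov's lemma \cite[Lemma~3.2]{GT12}. It states that if $\gamma h$ lies in an arc of $\RR/\ZZ$ of length $\epsilon\le\rho/2$ for at least $\rho X$ integers $1\le h\le X$, where $\rho<1/2$ and $X\ge\rho^{-O(1)}$, then $\|q\gamma\|\le\epsilon\rho^{-O(1)}/X$ for some $1\le q\le\rho^{-O(1)}$. Apply this after fixing two coordinates of $\bh$. Every entry $\gamma$ of $M$ then satisfies $\|q\gamma\|\le\delta^{-O(1)}/P^2$, with a common $q\le\delta^{-O(1)}$.

The entries of $M$ are integral linear forms in $\alpha_1,\dots,\alpha_r$ with coefficients $O(1/\delta)$. By hypothesis (2), these forms have rank $r$. Cramer's rule shows that $\alpha_1,\dots,\alpha_r$ are major, and hence so is $\alpha_0$.
\end{proof}

We shall use the box Cauchy--Schwarz inequality. If $b_1,\dots,b_k$ are bounded by $1$ on $\mathsf G^k$ and $b_j$ is independent of $h_j$, then
\begin{equation}\label{eq:box}
\Bigl|\EE_\bh\Phi(\bh)\prod_jb_j(\bh)\Bigr|^{2^k}\le
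\EE_{\bh^0,\bh^1}\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}\Phi(\bh^\omega).
\end{equation}
Here $\mathcal C$ is complex conjugation, $|\omega|=\sum\omega_j$ and $\bh^\omega=(h_1^{\omega_1},\dots,h_k^{\omega_k})$. We write $\Sigma\bh$ for the sum of the coordinates of $\bh$.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Consider tuples with $\cM$ large in which $f_j(x)=e(\alpha_jx)$ for all $j$ outside a set $I$ of $l$ indices. We prove two assertions about all such tuples.
\begin{itemize}
\item[$(\mathrm A_l)$] The frequencies $\alpha_j$, $j\notin I$, are major.
\item[$(\mathrm B_l)$] For each $i\in I$, one can replace $f_i$ by a character so that $\cM$ stays large.
\end{itemize}
Lemma~\ref{lem:weyl} is $(\mathrm A_0)$. Clearly $(\mathrm A_l)$ and $(\mathrm B_{l+1})$ imply $(\mathrm A_{l+1})$. It remains to deduce $(\mathrm B_{l+1})$ from $(\mathrm A_l)$.

Let $\#I=l+1$ and $i\in I$, and put
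\[
\Psi_\bn(x)=\prod_{j\ne i}f_j\bigl(x+\psi_j(\bn)-\psi_i(\bn)\bigr),\qquad D=\EE_\bn\Psi_\bn.
\]
Then $\cM=\EE_xf_i(x)D(x)$, so $\EE_x|D(x)|^2$ is large. This is the value of $\cM$ when $f_i$ is replaced by $\overline D$. By Lemma~\ref{lem:pet}, $\|D\|_{U^{k_0}}$ is large. We claim that, for $1\le k\le k_0-2$,
\begin{equation}\label{eq:lowering}
\|D\|_{U^{k+2}}\text{ large}\quad\Longrightarrow\quad\|D\|_{U^{k+1}}\text{ large}.
\end{equation}
A function bounded by $1$ with large $U^2$-norm has a large Fourier coefficient. Thus \eqref{eq:lowering} will give $(\mathrm B_{l+1})$.

Assume the left side of \eqref{eq:lowering}. Then $\|\partial_\bh D\|_{U^2}$ is large for $\bh$ in a set $\mathcal H\subset\mathsf G^k$ of large density. Choose $\beta:\mathsf G^k\to\frac1N\ZZ/\ZZ$ so that
\begin{equation}\label{eq:correlation}
\EE_x\,\partial_\bh D(x)e(\beta(\bh)x)\quad\text{is large for all }\bh\in\mathcal H.
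\end{equation}
Let $u(\bh)$ be the unimodular factor making this number positive, and put $u=0$ outside $\mathcal H$. Multiply by $u(\bh)$ and average over $\bh$. Every factor of $\partial_\bh D(x)$ except $D(x+\Sigma\bh)$ is independent of some coordinate of $\bh$. Expand this one factor as an average over $\bn$, and for each $x,\bn$ apply \eqref{eq:box} to
\[
\Phi(\bh)=u(\bh)\,e(\beta(\bh)x)\,\Psi_\bn(x+\Sigma\bh).
\]
Put $\beta^\square=\sum_\omega(-1)^{|\omega|}\beta(\bh^\omega)$. By H\"older's inequality, for a large proportion of pairs $(\bh^0,\bh^1)$ we have $\bh^0\in\mathcal H$, and
\[
\EE_{x,\bn}\,e(\beta^\square x)\prod_\omega\mathcal C^{|\omega|}\Psi_\bn(x+\Sigma\bh^\omega)
\]
is large. This average is a value of $\cM$. Its $i$th function is $e(\beta^\square x)$, and its $j$th function for $j\ne i$ is $\prod_\omega\mathcal C^{|\omega|}f_j(x+\Sigma\bh^\omega)$. The latter is a unimodular constant when $j\notin I$. Hence $(\mathrm A_l)$ shows that $\beta^\square$ is major.

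By the pigeonhole principle we may fix both $\bh^1$ and the value of $\beta^\square$. On a subset of $\mathcal H$ of large density we then have $\beta=\beta_1+\dots+\beta_k$, where $\beta_j$ is defined on $\mathsf G^k$ and is independent of $h_j$. By \eqref{eq:correlation} and positivity,
\[
\EE_\bh\Bigl|\EE_x\partial_\bh D(x)\,e\Bigl(x\sum_j\beta_j(\bh)\Bigr)\Bigr|^2
=\EE_{x,h'}\EE_\bh\,\partial_\bh\partial_{h'}D(x)\prod_je(h'\beta_j(\bh))
\]
is large. Apply \eqref{eq:box} with $\Phi(\bh)=\partial_{h'}D(x+\Sigma\bh)$. It follows that $\EE_{h'}\|\partial_{h'}D\|_{U^k}^{2^k}=\|D\|_{U^{k+1}}^{2^{k+1}}$ is large. This proves \eqref{eq:lowering} and completes the induction.

Finally, fix $j$ and use $(\mathrm B_{r+1}),\dots,(\mathrm B_2)$ to replace every $f_i$ with $i\ne j$ by a character $e(\alpha_ix)$. Put $\alpha=\sum_{i\ne j}\alpha_i$. The resulting large value of $\cM$ is the product of $\EE_xf_j(x)e(\alpha x)$ and the value obtained on replacing $f_j$ by $e(-\alpha x)$. Both factors are large, and $\alpha$ is major by Lemma~\ref{lem:weyl}.
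\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{thm}\label{thm:upper}
The proportion of Hasse failures in $\cB(H)$ is $O(L^{-4}(\log L)^{s-1})$ if $s\ge1$, and $O(L^{-6})$ if $s=0$.
\end{thm}

Let $C\ge1$ be valid in Theorem~\ref{thm:inverse} for all $r\le6$. Throughout this section, put
\[
R=H^{1/10000},\qquad T=R^{1/(60C)},\qquad k=\lfloor L^{1/3}\rfloor,\qquad W=\prod_{p\le k}p^k.
\]
Thus $T$ is a fixed power of $H$, while $W=H^{o(1)}$. The variable $t$ runs over the integers in $(T,T^2]$. Set
\[
\rho_t=\frac{\log T}{10|d|t},\qquad\mu=\sum_t\rho_t\asymp L^2.
\]
An average $\EE$ without subscript, and a norm $\|\cdot\|_r$, refer to the uniform probability measure on $\cB(H)$.

A nontrivial character of order $q$ has average $O(q/H)$ on $\cB(H)$. Therefore
\begin{equation}\label{eq:transfer}
\EE f=\int f+O(H^{-1/2})
\end{equation}
whenever $f$ is a combination of characters of order at most $H^{1/4}$ whose coefficients have absolute sum at most $H^{1/4}$. Our choice of $R$ ensures this in every application below.

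\subsection{Points on a single conic}

For $1\le|\tau|\le T^{1/4}$ we have $Q_t(1,\tau)=-dt\tau(1+O(T^{-3/4}))$. We can therefore choose $Y_\pm\in[1,T^{1/4}]$, depending on $t$, such that
\[
\int_1^{Y_\pm}\frac{d\tau}{2|Q_t(1,\pm\tau)|}=\rho_t.
\]
Let $\mathcal K_t$ be the cone of all $(y,z)\in\RR^2$ with $y>0$ and $z/y\in[1,Y_+]\cup[-Y_-,-1]$. The form $Q_t$ has opposite signs on its two halves. Using the coordinates $y$ and $z/y$, we find that for every interval $I\subset\RR$,
\begin{equation}\label{eq:area}
\operatorname{area}\{\mathbf w\in\mathcal K_t:Q_t(\mathbf w)\in I\}=\rho_t|I|.
\end{equation}
Define
\begin{align*}
r_t(\lambda)&=\#\{\by\in\ZZ^2\cap(\bc_t+\mathcal K_t):G_\lambda(t,\by)=0\},\\
\widetilde r_t(\lambda)&=\mathbf 1_{\nu_t\ne0}\ \rho_t\sum_{q\le R}A_t(q),
\end{align*}
and put $g_t=r_t-\widetilde r_t$. A function of $\lambda\in\ZZ^4$ \emph{belongs to the fibre} $(1,t)$ if it depends only on $\nu_t$ and on $\bc_t$ modulo $\ZZ^2$. By \eqref{eq:conic}, the functions $r_t,\widetilde r_t,g_t$ have this property.

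Let $\cB^+$ be the larger box $|\bl|\le2H$, $|m|\le2H^2$. On it we have $\nu_t-m=o(H^2)$ and $|\bc_t|\ll H/t$. Also $|Q_t(\mathbf w)|\gg tT^{-1/4}|\mathbf w|^2$ on $\mathcal K_t$. Hence, for $|\bl|\le2H$, every real $\by\in\bc_t+\mathcal K_t$ with $Q_t(\by-\bc_t)\ll H^2$ satisfies
\begin{equation}\label{eq:size}
|\by|\ll B_t:=HT^{1/8}t^{-1/2}\le H.
\end{equation}

\begin{lem}\label{lem:pointwise}
On $\cB^+$ one has $r_t+|\widetilde r_t|\ll H^\eps$. If also $bl_3^2\ne cl_2^2$, then $\sum_t|\widetilde r_t|\ll H^\eps$.
\end{lem}

\begin{proof}
Both functions vanish if $\nu_t=0$, so assume that $n_t\ne0$. By \eqref{eq:identity}, the points counted by $r_t$ give distinct integral solutions $(G_2,G_3)$ of
\[
(2cG_2+dtG_3)^2-\Delta_tG_3^2=-4cn_t.
\]
A diagonal binary quadratic equation with nonzero coefficients and right side of size $H^{O(1)}$ has $O(H^\eps)$ solutions of size $H^{O(1)}$ \cite[Lemma~3.5]{VW95}. Thus $r_t\ll H^\eps$.

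Put $\gamma_t=\gcd(\Delta_t,8b(bl_3^2-cl_2^2))$. Write $q=q_1q_2$, where all primes of $q_1$ divide $2\Delta_tn_t$ and no prime of $q_2$ does. There are $O(H^\eps)$ choices of $q_1\le R$. Lemma~\ref{lem:gauss} gives $|A_t(q_1)|\le\gamma_t^{1/2}$ and $|A_t(q_2)|\le1/q_2$. Hence
\[
|\widetilde r_t|\ll H^\eps\gamma_t^{1/2}/t\ll H^\eps.
\]
If $bl_3^2\ne cl_2^2$, then $\gamma_t$ takes $O(H^\eps)$ values $\gamma$. The condition $\gamma\mid\Delta_t$ confines $t$ to $O(H^\eps)$ classes modulo $\gamma$ and forces $t\gg\gamma^{1/2}$. In each class the sum of $1/t$ is $O(\gamma^{-1/2}+L/\gamma)$. This proves the last assertion.
\end{proof}

\begin{lem}\label{lem:major}
One has $\EE r_t\ll\rho_t$. If $|\bl|\le2H$ and $\|q\alpha\|\le R/H^2$ for some $1\le q\le R$, then
\[
\sum_{|m|\le2H^2}g_t(\bl,m)e(\alpha m)\ll R^2H.
\]
\end{lem}

\begin{proof}
Let $u/q$ be a reduced fraction with $q\le R$, and let $I\subset[-2H^2,2H^2]$ be an interval. Write $\Gamma^0_t$ for $\Gamma_t$ at $m=0$, so that $\Gamma_t(u/q)=\Gamma^0_t(u/q)e(-um/q)$. By \eqref{eq:area} and \eqref{eq:size}, the region
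\[
\{\by\in\bc_t+\mathcal K_t:G_{(\bl,0)}(t,\by)\in I\}
\]
has area $\rho_t|I|$ and is bounded by $O(1)$ segments and hyperbolic arcs of length $O(H)$. It therefore contains $\rho_t|I|q^{-2}+O(H/q)$ points of each class modulo $q$. Hence
\[
\sum_{m\in I}r_t(\bl,m)e(um/q)=\rho_t|I|\,\Gamma^0_t(u/q)+O(qH).
\]
The case $q=1$ gives $\EE r_t\ll\rho_t$. The corresponding sum for $\widetilde r_t$ has the same main term, with error $O(R^4)$. Indeed, at most $R^2$ other fractions occur, each at distance at least $R^{-2}$ from $u/q$ modulo $1$, and $\nu_t$ vanishes for at most one $m$. Subtracting and using partial summation proves the lemma.
\end{proof}

\begin{lem}\label{lem:diagonal}
One has $\sum_t\EE|g_t^2-r_t|\ll H^\eps T^{-1/8}$.
\end{lem}

\begin{proof}
We have $|g_t^2-r_t|\le r_t(r_t-1)+2r_t|\widetilde r_t|+\widetilde r_t^{\,2}$. By \eqref{eq:parseval} and \eqref{eq:transfer},
\[
\sum_t\EE\,\widetilde r_t^{\,2}\ll L\sum_t\rho_t^2\ll L^3/T.
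\]
Lemmas~\ref{lem:pointwise} and~\ref{lem:major} give $\sum_t\EE r_t^2\ll H^\eps$. By the Cauchy--Schwarz inequality, the middle terms contribute $O(H^\eps T^{-1/2})$.

Two distinct points $\by,\by'$ counted by $r_t$ satisfy \eqref{eq:size} and
\[
\bl'\cdot(\by-\by')=Q_t(\by)-Q_t(\by').
\]
Write $\by-\by'=n\be$, with $\be$ primitive and $n\ge1$. For given $\be$ there are $O(B_t^2)$ choices of $\by$, then $O(B_t/|\be|)$ of $n$, then $O(H/|\be|)$ of $\bl'$, and $O(H)$ of $l_1$. These determine $m$. Since $\sum_\be|\be|^{-2}\ll L$, we obtain
\[
\EE\,r_t(r_t-1)\ll LB_t^3H^{-3}=LT^{3/8}t^{-3/2}.
\]
The sum over $t>T$ is $O(LT^{-1/8})$.
\end{proof}

\subsection{The sixth moment}

\begin{prop}\label{prop:decoupling}
Choose at most two fibres $(i,t)$ from each pencil. For each of them, let $f_{i,t}$ be a function belonging to that fibre and bounded by $T$ on $\cB^+$. Let $w$ be periodic modulo $W$ and bounded by $1$. If $f_{i,t}=g_{i,t}$ for at least one of the fibres, then
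\[
\EE\,w\prod f_{i,t}\ll T^{-20}.
\]
\end{prop}

\begin{proof}
Put $K=W\prod\Delta_{i,t}\le T^{25}$ and $P=\lfloor H/K\rfloor$. With an error $O(T^6K/H)$, we may replace the average over $\bl$ by one over
\[
\bl=\bl_0+K\bn,\qquad\bl_0\in\{0,\dots,K-1\}^3,\quad|\bn|\le P.
\]
Fix $\bl_0$. Then $w$ depends only on $m$, and each $\bc_{i,t}$ is constant modulo $\ZZ^2$. Hence
\[
f_{i,t}(\bl,m)=f_{i,t}\bigl(\bl_0,m+\psi_{i,t}(\bn)\bigr),\qquad
\psi_{i,t}(\bn)=\nu_{i,t}(\bl_0+K\bn,0)-\nu_{i,t}(\bl_0,0).
\]
The polynomial $\psi_{i,t}$ has integral coefficients, because $\Delta_{i,t}\mid K$. They are bounded by $T^{60}$, the quadratic part is $K^2\varphi_{i,t}$, and $|\psi_{i,t}(\bn)|\le H^2$ for $|\bn|\le P$.

Take $N=5H^2$, and regard
\[
w(\bl_0,m)\mathbf 1_{|m|\le H^2}\qquad\text{and}\qquad
T^{-1}f_{i,t}(\bl_0,m)\mathbf 1_{|m|\le2H^2}
\]
as functions on $\ZZ/N$. Attach to them the polynomials $0$ and $\psi_{i,t}$, respectively. Our average over $m,\bn$ is then $O(T^6|\cM|)$. By Lemma~\ref{lem:forms}, the hypotheses of Theorem~\ref{thm:inverse} hold with $\delta=T^{-60}$, for which $\delta^{-C}=R$. If $|\cM|\ge\delta$, that theorem gives $\alpha$ and $q\le R$ with $\|q\alpha\|\le R/N$ and
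\[
\Bigl|\sum_{|m|\le2H^2}g_{i,t}(\bl_0,m)e(\alpha m)\Bigr|\ge N/R.
\]
This contradicts Lemma~\ref{lem:major}. Thus $|\cM|<T^{-60}$ for every $\bl_0$.
\end{proof}

For $i=1,2,3$, put $Z_i=\sum_tr_{i,t}$ and $\widetilde Z_i=\sum_t\widetilde r_{i,t}$. Let $\mathcal X\subset\cB(H)$ be the set on which $a_il_j^2=a_jl_i^2$ for some $i\ne j$. It has density $O(1/H)$. By Lemma~\ref{lem:pointwise},
\begin{equation}\label{eq:model-bound}
\widetilde Z_i\ll H^\eps\ \text{ outside }\mathcal X,\qquad\widetilde Z_i\ll T^3\ \text{ everywhere}.
\end{equation}

\begin{prop}\label{prop:sixth}
If $w$ is periodic modulo $W$ and $0\le w\le1$, then
\[
\EE\,w\prod_{i=1}^3(Z_i-\widetilde Z_i)^2=\EE\,w\widetilde Z_1\widetilde Z_2\widetilde Z_3+O(T^{-1/10}).
\]
\end{prop}

\begin{proof}
Expand the left side into at most $T^{12}$ terms $\EE\,w\prod_ig_{i,t_i}g_{i,t_i'}$. When $t_i=t_i'$, regard $g_{i,t_i}^2$ as a single function. If $t_i\ne t_i'$ for some $i$, Proposition~\ref{prop:decoupling} applies. The left side is therefore
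\[
\EE\,wV_1V_2V_3+O(T^{-8}),\qquad V_i=\sum_tg_{i,t}^2.
\]
Put $E_i=\sum_t|g_{i,t}^2-r_{i,t}|$, so that $|V_i-Z_i|\le E_i$. By Lemma~\ref{lem:pointwise}, the functions $V_i,Z_i,E_i$ are $O(T^3)$, and $V_i\ll H^\eps(Z_i+1)$ outside $\mathcal X$. Hence
\[
\EE\,wV_1V_2V_3=\EE\,wZ_1Z_2Z_3+O\Bigl(H^\eps\sum_i\EE\,E_i\prod_{j\ne i}(Z_j+1)+\frac{T^9}H\Bigr).
\]
In each average on the right, replace the $Z_j$ by $\widetilde Z_j$ one at a time. Each difference is a sum of $O(T^6)$ averages covered by Proposition~\ref{prop:decoupling}, so it is $O(T^{-14})$. Finally, \eqref{eq:model-bound} and Lemma~\ref{lem:diagonal} give
\[
\EE\,E_i\prod_{j\ne i}(\widetilde Z_j+1)\ll H^\eps T^{-1/8}.
\]
Taking $\eps$ small enough completes the proof.
\end{proof}

\subsection{Comparison with the local densities}

Write
\[
\sigma=\sigma(W),\qquad\Pi=\sum_{q\le R/W,\ (q,W)=1}A(q).
\]

\begin{lem}\label{lem:model}
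One has $\|\widetilde Z_i-\mu\sigma\Pi\|_3\ll L^{-10}$. The subset of $\cB(H)$ on which $\Pi<1/2$ has density $O(L^{-6})$.
\end{lem}

\begin{proof}
Take $i=1$, and put $\mathfrak S=\sum_{q\le R}A(q)$ and $Z^*=\sum_t\rho_t\sum_{q\le R}A_t(q)$. The coefficient of $\chi_{q,u,\bx}$ in $Z^*-\mu\mathfrak S$ has absolute value $q^{-2}|\eta_q(x_1)|$, where
\[
\eta_q(x)=\sum_{t\equiv x\bmod q}\rho_t-\frac\mu q.
\]
Since $\rho_t$ is decreasing, $\eta_q(x)\ll L/T$. Also $\sum_{x\bmod q}|\eta_q(x)|\le2\mu$. Parseval's identity gives
\[
\int(Z^*-\mu\mathfrak S)^2\le\sum_{q\le R}\frac1q\sum_{x\bmod q}\eta_q(x)^2\ll\frac{L^4}T.
\]
The difference $Z^*-\widetilde Z_1$ is $O(\mu R^2)$ and is supported on a set of density $O(T^2/H^2)$. Thus \eqref{eq:transfer} gives $\|\widetilde Z_1-\mu\mathfrak S\|_2\ll L^2T^{-1/2}$. The $L^4$-norm of the same function is $O(H^\eps)$, by \eqref{eq:model-bound}, Proposition~\ref{prop:moments} and \eqref{eq:transfer}. Since $\|f\|_3^3\le\|f\|_2\|f\|_4^2$, its $L^3$-norm is $O(T^{-1/7})$.

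By multiplicativity, $\mathfrak S-\sigma\Pi$ is the sum of $A(q)$ over a subset of $(2^k,R]$. Likewise, $\Pi-1$ is such a sum over a subset of $(k,R]$. Proposition~\ref{prop:moments} and \eqref{eq:transfer} give
\[
\|\mathfrak S-\sigma\Pi\|_4\ll2^{-k/30},\qquad\EE(\Pi-1)^{540}\ll k^{-18}\ll L^{-6}.
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $w=(\mu\sigma)^{-6}$ on the soluble classes modulo $W$ with $\mu\sigma\ge1$, and let $w=0$ elsewhere. By Lemma~\ref{lem:model}, outside a set of density $O(L^{-6})$ we have
\[
\Pi\ge\tfrac12,\qquad|\widetilde Z_i-\mu\sigma\Pi|\le\tfrac14\quad(i=1,2,3).
\]
Let $\lambda$ be a Hasse failure satisfying these inequalities. Its class is soluble, and $Z_1=Z_2=Z_3=0$. If $\mu\sigma\ge1$, then $\widetilde Z_i\ge\mu\sigma/4$, so $w\prod_i(Z_i-\widetilde Z_i)^2\ge4^{-6}$. Proposition~\ref{prop:sixth} therefore gives
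\[
\frac{\#\cE(H)}{\#\cB(H)}\ll\EE\,\sol\mathbf 1_{\mu\sigma<1}+\EE\,w|\widetilde Z_1\widetilde Z_2\widetilde Z_3|+L^{-6}.
\]
By Lemma~\ref{lem:model} again,
\[
\EE\,w|\widetilde Z_1\widetilde Z_2\widetilde Z_3|\le\max_i\EE\,w|\widetilde Z_i|^3
\ll\EE\,w(\mu\sigma)^3(1+\Pi^4)+L^{-30}.
\]
Pass to Haar integrals by \eqref{eq:transfer}. For the Haar measure, $\Pi$ is independent of the class modulo $W$, and $\int\Pi^4\ll1$. We conclude that
\[
\frac{\#\cE(H)}{\#\cB(H)}\ll\int\sol\min\bigl(1,(\mu\sigma)^{-3}\bigr)+L^{-6}.
\]
Since $\mu\asymp L^2$, Proposition~\ref{prop:tail} finishes the proof.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{thm}\label{thm:lower}
If each of $a,b,c$ divides $d$ and $s\ge1$, then
\[
\#\cE(H)\gg H^5L^{-4}(\log L)^{s-1}.
\]
\end{thm}

We keep these hypotheses throughout the section. The first step is to construct surfaces whose $p$-adic points all lie in a small ball. Let $C_0$ be as in Lemma~\ref{lem:reduction}.

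\begin{lem}\label{lem:trap}
Let $p\in S$. There are a ball $O_p\subset\ZZ_p^3$, an integer $j_0$, and disjoint sets $\mathcal P_{p,j}\subset O_p\times\ZZ_p$ for $j\ge j_0$, with the following properties.
\begin{enumerate}
\item For each $\bl\in O_p$, the $m$ with $(\bl,m)\in\mathcal P_{p,j}$ form one class modulo $4ap^{2j+1}$.
\item If $\lambda\in\mathcal P_{p,j}$, then $\cU_\lambda(\ZZ_p)\ne\varnothing$, and $l_i\in a_i\ZZ_p$ for all $i$.
\item If $\lambda\in\mathcal P_{p,j}$ and $\bx\in\cU_\lambda(\ZZ_p)$, then $|\nabla F(\bx)-\bl|_p\ll p^{-j}$, and no coordinate of $\bx$ lies in $\ZZ\cap[-C_0,C_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the $\xi\in\ZZ_p^3$ such that
\[
\Theta_\xi(\bu)-\tau du_1u_2u_3\ne0\qquad\text{for all }|\bu|_p=1,\ \tau\in\ZZ_p.
\]
They form an open set, by compactness. It is nonempty by Lemma~\ref{lem:anisotropic} and \eqref{eq:line}. Choose $\xi_0$ in it with no coordinate in $\ZZ\cap[-C_0,C_0]$. The Hessian of $F$ at $\xi_0$ is that of the anisotropic form $\Theta_{\xi_0}$, so it is invertible. Thus $\nabla F$ has a continuous local inverse $\bl\mapsto\xi=\xi(\bl)$ on a ball $O_p$ about $\nabla F(\xi_0)$. After shrinking $O_p$, the coordinates of $\xi$ are bounded away from $\ZZ\cap[-C_0,C_0]$, and
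\begin{equation}\label{eq:coercive}
|\Theta_\xi(\bh)-dh_1h_2h_3|_p\gg|\bh|_p^2\qquad(\bh\in\ZZ_p^3),
\end{equation}
uniformly for $\bl\in O_p$. Define
\[
\mathcal P_{p,j}=\{\lambda:\ \bl\in O_p,\ -G_\lambda(\xi)\in ap^{2j}(1+4p\ZZ_p)\}.
\]
These sets are disjoint and satisfy (1). By \eqref{eq:taylor}, the equation for $\bx=\xi+\bh$ is
\[
\Theta_\xi(\bh)-dh_1h_2h_3=-G_\lambda(\xi).
\]
It has a solution with $h_2=h_3=0$, since $1+4p\ZZ_p$ consists of squares. Also $l_1=2a\xi_1-d\xi_2\xi_3\in a\ZZ_p$, and similarly for $l_2,l_3$. This proves (2). By \eqref{eq:coercive}, every solution has $|\bh|_p\ll p^{-j}$, which gives (3) for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
At each of the finitely many primes $p\notin S$ that are not good, require $\lambda\equiv(0,0,0,a)$ modulo a fixed high power of $p$. Then $l_i\in a_i\ZZ_p$, and Hensel's lemma gives a $\ZZ_p$-point near $(1,0,0)$.

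Take the same $j_0$ for all $p\in S$. For $n=\prod_{p\in S}p^{j_p}\le H$ with all $j_p\ge j_0$, let $\mathcal P_n$ be the set of $\lambda\in\cB(H)$ that satisfy these congruences and lie in every $\mathcal P_{p,j_p}$. The sets $\mathcal P_n$ are disjoint. By Lemma~\ref{lem:trap}(1) and the Chinese remainder theorem,
\[
\#\mathcal P_n\gg H^5/n^2.
\]
By Lemmas~\ref{lem:good} and~\ref{lem:trap}(2), every $\lambda\in\mathcal P_n$ is everywhere locally soluble and satisfies $a_i\mid l_i$.

Suppose that $\lambda\in\mathcal P_n$ and $\cU_\lambda(\ZZ)\ne\varnothing$. Lemmas~\ref{lem:reduction} and~\ref{lem:trap}(3) provide an integral point with $0<|x_1x_2x_3|\le C_0H^2$. There are $O(H^2L^2)$ such triples $\bx$. Given $\bx$, Lemma~\ref{lem:trap}(3) leaves $O(H^3/n^3)$ choices for $\bl$, and the equation determines $m$. Hence $O(H^5L^2/n^3)$ members of $\mathcal P_n$ have an integral point. For a suitable constant $C_1$, at least half of $\mathcal P_n$ therefore consists of Hasse failures whenever $n\ge C_1L^2$.

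Fix $p_1\in S$. There are $\gg(\log L)^{s-1}$ choices of exponents $j_p\ge j_0$, for $p\ne p_1$, with $\prod_{p\ne p_1}p^{j_p}\le L$. For each, choose $j_{p_1}$ so that $C_1L^2\le n<p_1C_1L^2$; then $j_{p_1}\ge j_0$ for large $H$. Each of these values of $n$ contributes $\gg H^5L^{-4}$ failures.
\end{proof}

\section{Examples and Mordell's equation}\label{sec:examples}

\subsection{The number of anisotropic primes}

Part (1) of the next proposition completes the proof of Theorem~\ref{thm:main-upper}.

\begin{prop}\label{prop:values}
Let $a,b,c,d$ be nonzero integers.
\begin{enumerate}
\item Every anisotropic prime divides $\gcd(d,2abc)$.
\item If $a=b=c=1$ and $d$ is even, then $S=\{2\}$.
\item If $8(abc)^2\mid d$, then $S$ is the set of primes at which $(-ab,-ac)$ ramifies.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\in S$. By Lemma~\ref{lem:anisotropic}, $p\mid d$ and some $\Theta_\xi$ is anisotropic. If $p\nmid2abc$, this ternary form is nondegenerate modulo $p$, and hence isotropic. This contradiction proves (1).

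For (2), let $\bu\in\ZZ_2^3$ be primitive and let $j\ge0$. The number $u_1^2+u_2^2+u_3^2-2^jdu_1u_2u_3$ is odd if one or three of the $u_i$ are odd. It is $2$ modulo $4$ if two are odd. Hence
\begin{equation}\label{eq:two-adic}
v_2(F(\bx))\le2\min_iv_2(x_i)+1\qquad(\bx\in\ZZ_2^3\setminus\{0\}),
\end{equation}
and $\cU_0(\ZZ_2)=\{0\}$.

For (3), it suffices by (1) to consider $p\mid2abc$. Then $d\in4pa_i\ZZ_p$ for every $i$. Let $\bu\in\ZZ_p^3$, with $u_i$ a unit, and suppose that $\Theta_0(\bu)\in4pa_i\ZZ_p$. Hensel's lemma, applied to $\Theta_\xi/a_i$ in the $i$th variable, shows that $\Theta_\xi$ is isotropic for every $\xi\in\ZZ_p^3$. Thus $p\notin S$ if $\Theta_0$ is isotropic. If $\Theta_0$ is anisotropic, no such $\bu$ exists. Then $F(p^j\bu)=p^{2j}(\Theta_0(\bu)-p^jdu_1u_2u_3)$ is nonzero for all primitive $\bu$ and all $j\ge0$, so $p\in S$. Finally, $\Theta_0=ax^2+by^2+cz^2$ is anisotropic over $\QQ_p$ exactly when $(-ab,-ac)$ ramifies at $p$.
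\end{proof}

\begin{example}
For $F=x^2+y^2+z^2-dxyz$, the frequency of failures depends on the parity of $d$:
\[
\#\cE(H)\asymp\frac{H^5}{(\log H)^4}\quad(d\text{ even}),\qquad
\#\cE(H)\ll\frac{H^5}{(\log H)^6}\quad(d\text{ odd}).
\]
The algebra $(2,3)$ ramifies exactly at $2$ and $3$. For $F=x^2-2y^2-3z^2-288xyz$ we therefore have
\[
\#\cE(H)\asymp\frac{H^5\log\log H}{(\log H)^4}.
\]
Every $s\ge1$ occurs in Theorem~\ref{thm:main}, since a quaternion algebra over $\QQ$ can have any prescribed finite set of ramified primes.
\end{example}

\subsection{Mordell's equation}

\begin{proof}[Proof of Theorem~\ref{thm:main-mordell}]
Take $F=x^2+y^2+z^2+2xyz$, $\bl=0$ and $H=\lceil K^{1/2}\rceil$. Choose $j$ with $C_2L^2\le2^j<2C_2L^2$, where $C_2$ is a large constant. Consider the integers
\[
n=4^jn',\qquad-K\le n<0,\qquad n'\equiv1\pmod{8\cdot3\cdot5\cdot7\cdot11\cdot13}.
\]
There are $\gg K/4^j$ of them. Each is a square in $\ZZ_p$ for $p\le13$, and all larger primes are good. Thus \eqref{eq:mordell} is everywhere locally soluble.

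An integral solution has $xyz\ne0$, because $n<0$. By \eqref{eq:two-adic}, its coordinates are divisible by $2^j$, which exceeds $C_0$. If a solution exists, Lemma~\ref{lem:reduction} therefore gives one of the form $2^j(x',y',z')$ with
\[
0<|x'y'z'|\le C_0H^2/8^j.
\]
There are $O(KL^2/8^j)$ such triples, and each determines $n$. If $C_2$ is large enough, they account for at most half of our integers. The remaining $\gg K/4^j\gg K(\log K)^{-4}$ integers are Hasse failures.
\end{proof}

\end{document}
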